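# The functorial Dowker–nerve diagram by explicit formulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Virk's functorial Dowker–nerve diagram combines Dowker duality for arbitrary covers with the nerve theorem for good numerable covers of arbitrary spaces. We prove it by writing down the maps and homotopies. To each point of a simplicial complex we attach a weighted chain of simplices. Averaging witnesses along the chain gives the Dowker equivalence. Composing contractions along the chain gives a homotopy inverse of the nerve map. Only point-set topology is used.

## 1. The theorem and previous proofs

Let $\mathcal U=(U_a)_{a\in A}$ be a cover of a space $X$. Its members need not be open, distinct or nonempty. Put $U_\sigma=\bigcap_{a\in\sigma}U_a$.

- The *nerve* $N(\mathcal U)$ has as simplices the finite nonempty $\sigma\subseteq A$ with $U_\sigma\ne\emptyset$.
- The *Vietoris complex* $V(\mathcal U)$ has as simplices the finite nonempty subsets of $X$ that lie in some $U_a$.
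- The cover is *good* if $U_\sigma$ is contractible for every simplex $\sigma$ of the nerve.
- The cover is *numerable* if there is a partition of unity $(p_a)_{a\in A}$ whose closed supports $F_a=\overline{\{p_a>0\}}$ form a locally finite family with $F_a\subseteq U_a$.

A subordinate locally finite partition with another index set is brought to this form by adding up the functions assigned to each $U_a$. The $p_a$ are the barycentric coordinates of a map $i_{\mathcal U}\colon X\to N(\mathcal U)$. Complexes are identified with their realizations in the weak topology.

**Theorem** (Virk [V, Theorems 5.2 and 5.4]). *Let $\mathcal U=(U_a)_{a\in A}$ and $\mathcal W=(W_b)_{b\in B}$ be covers of spaces $X$ and $Y$. Let $f\colon X\to Y$ be continuous, and let $\varphi\colon A\to B$ satisfy $f(U_a)\subseteq W_{\varphi(a)}$. Write $\varphi_*$ and $f_*$ for the induced simplicial maps, and consider*

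$$
\begin{array}{ccccc}
Y&\xrightarrow{\ i_{\mathcal W}\ }&N(\mathcal W)&\xrightarrow{\ \gamma_{\mathcal W}\ }&V(\mathcal W)\\[2pt]
{\scriptstyle f}\big\uparrow&&{\scriptstyle\varphi_*}\big\uparrow&&{\scriptstyle f_*}\big\uparrow\\[2pt]
X&\xrightarrow{\ i_{\mathcal U}\ }&N(\mathcal U)&\xrightarrow{\ \gamma_{\mathcal U}\ }&V(\mathcal U).
\end{array}
$$

1. *There are homotopy equivalences $\gamma_{\mathcal U},\gamma_{\mathcal W}$, independent of $f$ and $\varphi$, for which the right square commutes up to homotopy.*
2. *If the covers are numerable, the left square commutes up to homotopy.*
3. *If they are also good, then $i_{\mathcal U}$ and $i_{\mathcal W}$ are homotopy equivalences. In that case, if one of $f,\varphi_*,f_*$ is a homotopy equivalence, all three are.*

### Previous proofs

Virk deduces (3) from tom Dieck's local-to-global theorem for homotopy equivalences [tD]. He then deduces (1) by applying (2) and (3) to a thickened cover of the Vietoris complex.

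*The nerve theorem.* The standard proof goes back to Segal [S]; see Hatcher [Ha, §4.G] and, for functoriality, Bauer, Kerber, Roll and Rolle [BKRR]. It compares $X$ and the nerve with a homotopy colimit. Its main input is the homotopy invariance of homotopy colimits, proved by induction over skeleta using cofibrations. The more direct proofs of Weil [W] and Nagórko [N] construct maps by successive extension, under additional hypotheses. De Silva [dS] recently gave a short proof from a generalized carrier lemma. His framework uses cofibrations and is restricted to finite posets.

*Dowker duality.* The arguments of Dowker [Dow] and of Chowdhury and Mémoli [CM] use iterated barycentric subdivision. The later proofs use the following tools.

| Proof | Main tools |
|---|---|
| Björner [B] | nerve theorem |
| Brun–Salbu [BS] | Quillen's fiber lemma and the nerve theorem |
| Brun–Grinberg [BG], finite relations | discrete Morse theory |
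| Yoon [Y], each element related to finitely many others | subdivision, Galois connections, order homotopy lemma |
| Yoon [Y], arbitrary relations | poset fiber lemmas |
| de Silva et al. [dS+] | Smale's mapping theorem and Whitehead's theorem |

### What is new

The contribution is the proof, which covers the theorem in full. It uses none of these tools, and it has no intermediate space, extension argument or induction over skeleta.

The main observation is that contractions of nested sets can be composed, and that **the composite is constant as soon as one contraction is run to the end**. This gives closed formulas, (5) and (6) below, for an inverse of $i_{\mathcal U}$ and for the homotopy on $X$. The same weights reduce Dowker duality and its naturality to the single computation (4). All the other homotopies are straight lines. To my knowledge, this proof has not appeared before.

Several ingredients are classical. The map $r$ below is Mather's device for shrinking partitions of unity (see [Do2, Appendix]). The functions $\ell_\sigma$ are truncations of those in Milnor's reduction of numerable covers to countable ones (see [Hu]). Assigning a witness to each simplex is Dowker's idea. Composing local homotopies for times governed by a partition of unity is familiar from bundle theory [Do1, Hu].

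## 2. Two lemmas

A point of a complex $K$ is a finite convex combination $t=\sum_a t_a[a]$ of vertices whose support $\operatorname{supp}t=\{a:t_a>0\}$ is a simplex. Put $I=[0,1]$. We use three standard facts of point-set topology.

- **(T1)** A map on $K$, or on $K\times I$, is continuous if it is continuous on each closed simplex, or on each closed simplex times $I$.
- **(T2)** Compact subsets of $K$ lie in finite subcomplexes, and finite subcomplexes have the Euclidean topology.
- **(T3)** A map is continuous if it is continuous on each member of a locally finite closed cover.

For example, $i_{\mathcal U}$ is continuous because it locally takes values in a finite subcomplex and has continuous coordinates.

Call continuous maps $\alpha,\beta\colon Z\to K$ *contiguous* if $\operatorname{supp}\alpha(z)\cup\operatorname{supp}\beta(z)$ is a simplex for every $z$.

**Lemma 1.** *Contiguous maps $\alpha,\beta\colon Z\to K$ are homotopic if $Z$ is a complex, or if both maps locally take values in finite subcomplexes.*

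*Proof.* Take $(1-s)\alpha+s\beta$. It involves only finitely many vertices over each closed simplex of $Z$ in the first case, by (T2), and over a neighborhood of each point in the second. Its coordinates are continuous, so it is continuous by (T2) and (T1). ∎

**Lemma 2.** *Every complex $K$ has a continuous map $r\colon K\to K$ with $r\simeq\mathrm{id}$, and continuous functions $w_\sigma\colon K\to I$ indexed by its simplices, with the following properties for each $t\in K$. The set $\kappa(t)=\{\sigma:w_\sigma(t)>0\}$ is a finite chain under inclusion, some $w_\sigma(t)$ equals $1$, and*

$$
\operatorname{supp}r(t)\subseteq\sigma\subseteq\operatorname{supp}t\qquad\text{for all }\sigma\in\kappa(t).\tag{1}
$$

*Proof.* Cut the coordinates of $t$ at the height $h=\frac12\max_a t_a$. The part above $h$ defines $r$:

$$
r(t)_a=\frac{(t_a-h)_+}{\sum_b(t_b-h)_+},\qquad\text{where }z_+=\max(z,0).
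$$

The part below $h$ defines the weights. Let $\ell_\sigma(t)$ be the length of the interval of heights $y\in(0,h)$ at which $\{a:t_a>y\}=\sigma$. Explicitly, with $\max\emptyset=0$,

$$
\ell_\sigma(t)=\Big(\min\big(h,\ \min_{a\in\sigma}t_a\big)-\max_{a\notin\sigma}t_a\Big)_+ .
$$

These lengths add up to $h>0$, so we may put $w_\sigma=\ell_\sigma/\max_\tau\ell_\tau$.

The sets $\{a:t_a>y\}$ with $0<y<h$ are nested. They contain $\{a:t_a>h\}=\operatorname{supp}r(t)$ and lie in $\operatorname{supp}t$. This gives the chain property and (1).

On a closed simplex, the formulas involve only finitely many nonzero terms and have positive denominators. So $r$ and the $w_\sigma$ are continuous by (T1). Finally, $r$ is contiguous to the identity, so $r\simeq\mathrm{id}$ by Lemma 1. ∎

We use the same letters $r,w,\kappa$ for every complex.

## 3. Dowker duality: average along the chain

To make the symmetry visible, we work with an arbitrary relation $R\subseteq X\times A$ between sets. Let $N$ be the complex of finite nonempty $\sigma\subseteq A$ that have a *witness* $x_\sigma\in X$, meaning $\{x_\sigma\}\times\sigma\subseteq R$. Let $V$ be the complex of finite nonempty $\tau\subseteq X$ that have a witness $a_\tau\in A$, meaning $\tau\times\{a_\tau\}\subseteq R$. Choose a witness for each simplex and define

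$$
\gamma(t)=\frac{\sum_\sigma w_\sigma(t)\,[x_\sigma]}{\sum_\sigma w_\sigma(t)}\quad(t\in N),
\qquad
\delta(v)=\frac{\sum_\tau w_\tau(v)\,[a_\tau]}{\sum_\tau w_\tau(v)}\quad(v\in V).\tag{2}
$$

Write $v\sim t$ if $\operatorname{supp}v\times\operatorname{supp}t\subseteq R$. The first inclusion in (1) gives

$$
\gamma(t)\sim r(t),\qquad r(v)\sim\delta(v).\tag{3}
$$

In particular, the supports of $\gamma(t)$ and $\delta(v)$ have witnesses. So (2) defines maps $\gamma\colon N\to V$ and $\delta\colon V\to N$. They are continuous by (T1), since the sums are finite on each closed simplex.

**Proposition 3.** *The maps $\gamma$ and $\delta$ are mutually inverse homotopy equivalences. Moreover, let $R'\subseteq X'\times A'$ be another relation, with associated $N',V',\gamma',\delta'$. If $f\colon X\to X'$ and $\varphi\colon A\to A'$ satisfy $(f\times\varphi)(R)\subseteq R'$, then $f_*\gamma\simeq\gamma'\varphi_*$.*

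*Proof.* Let $t\in N$ and put $v=f_*\gamma(t)$. By (3) we have $v\sim\varphi_*r(t)$ for the relation $R'$. Since $\operatorname{supp}r(v)\subseteq\operatorname{supp}v$, this and (3) for $R'$ give

$$
r(v)\sim\varphi_*r(t)\qquad\text{and}\qquad r(v)\sim\delta'(v).
$$

Thus any vertex of $\operatorname{supp}r(v)$ is a witness for $\operatorname{supp}\varphi_*r(t)\cup\operatorname{supp}\delta'(v)$. By Lemma 1,

$$
\delta'f_*\gamma\ \simeq\ \varphi_*r\ \simeq\ \varphi_*.\tag{4}
$$

Taking $R'=R$ and identity maps gives $\delta\gamma\simeq\mathrm{id}$. Exchanging the roles of $X$ and $A$ gives $\gamma\delta\simeq\mathrm{id}$. The same holds for $R'$, so composing (4) with $\gamma'$ gives $f_*\gamma\simeq\gamma'\varphi_*$. ∎

## 4. The nerve theorem: compose along the chain

**Proposition 4.** *If $\mathcal U$ is a good numerable cover of $X$, then $p=i_{\mathcal U}\colon X\to N=N(\mathcal U)$ is a homotopy equivalence.*

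*Proof.* For each simplex $\sigma$ of $N$, choose a homotopy $c_\sigma^s\colon U_\sigma\to U_\sigma$, $s\in I$, with $c_\sigma^0=\mathrm{id}$ and $c_\sigma^1$ constant. No compatibility between these contractions is needed.

**The formulas.** For a nonempty chain $\kappa=\{\sigma_1\subset\dots\subset\sigma_k\}$ of simplices, put $U_\kappa=U_{\sigma_k}$. Since $U_{\sigma_k}\subseteq\dots\subseteq U_{\sigma_1}$, the composite

$$
C_\kappa(t,s,x)=\Big(c_{\sigma_1}^{\,s\,w_{\sigma_1}(t)}\circ\cdots\circ c_{\sigma_k}^{\,s\,w_{\sigma_k}(t)}\Big)(x)\tag{5}
$$

defines a continuous map $C_\kappa\colon N\times I\times U_\kappa\to U_{\sigma_1}$.

When $\kappa=\kappa(t)$ and $s=1$, one of the exponents equals $1$. That factor is constant, so the composite does not depend on $x$. Define $g\colon N\to X$ and $H\colon X\times I\to X$ by

$$
g(t)=C_{\kappa(t)}(t,1,u)\ \ \text{for any }u\in U_{\kappa(t)},
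\qquad
H(x,s)=C_{\kappa(p(x))}\big(p(x),s,x\big).\tag{6}
$$

The second formula makes sense because $x\in U_{\operatorname{supp}p(x)}\subseteq U_{\kappa(p(x))}$, by (1).

**Continuity.** For each finite nonempty chain $\kappa$, let

$$
N_\kappa=\{t\in N: w_\sigma(t)=0\text{ for all }\sigma\notin\kappa\},
\qquad
X_\kappa=p^{-1}(N_\kappa)\cap\bigcap_{a\in\max\kappa}F_a .
$$

These sets are closed, and $X_\kappa\subseteq U_\kappa$. If $t\in N_\kappa$, then $\kappa(t)\subseteq\kappa$, and the factors of (5) indexed by $\kappa\setminus\kappa(t)$ are identities. Hence, for any fixed $u\in U_\kappa$,

$$
g(t)=C_\kappa(t,1,u)\ \text{ on }N_\kappa,
\qquad
H(x,s)=C_\kappa(p(x),s,x)\ \text{ on }X_\kappa\times I,
$$

and both expressions are continuous.

By (1), a closed simplex of $N$ is covered by the finitely many $N_\kappa$ for which $\kappa$ is a chain of its faces. So $g$ is continuous by (T3) and (T1).

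Also by (1), each $x$ lies in $X_{\kappa(p(x))}$. A neighborhood that meets only finitely many $F_a$ meets only finitely many $X_\kappa$. So the $X_\kappa$ form a locally finite closed cover of $X$, and $H$ is continuous by (T3).

**The two composites.** By construction, $H(x,0)=x$ and $H(x,1)=g(p(x))$. Thus $gp\simeq\mathrm{id}_X$.

The point $g(t)$ lies in $U_{\min\kappa(t)}$, so by (1) it lies in $U_a$ for every $a\in\operatorname{supp}r(t)$. It also lies in $U_a$ for every $a\in\operatorname{supp}p(g(t))$, because $F_a\subseteq U_a$. The union of these two supports is therefore a simplex of $N$. By Lemma 1, $pg\simeq r\simeq\mathrm{id}_N$. ∎

## 5. Proof of the theorem

For part 1, apply Proposition 3 to the relations $\{(x,a):x\in U_a\}$ and $\{(y,b):y\in W_b\}$.

For part 2, note that $f(x)\in W_b$ whenever $b$ lies in the support of $i_{\mathcal W}f(x)$ or of $\varphi_*i_{\mathcal U}(x)$. So the maps $i_{\mathcal W}f$ and $\varphi_*i_{\mathcal U}$ are contiguous. Both locally take values in finite subcomplexes, and Lemma 1 applies.

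The first assertion of part 3 is Proposition 4. All horizontal arrows of the homotopy commutative diagram are then homotopy equivalences, which gives the second assertion. ∎

**Agreement with Virk's maps.** In [V], the right horizontal arrows are specified as follows. The full subcomplexes of $V(\mathcal U)$ on the sets $U_a$ are enlarged to a numerable cover $(D_a)$ whose nerve is still $N(\mathcal U)$. One then takes a homotopy inverse of a partition-of-unity map $j\colon V(\mathcal U)\to N(\mathcal U)$ for this cover.

Our $\gamma$ is such an inverse, for any such enlargement. Indeed, $\gamma(t)\in D_a$ for $a\in\operatorname{supp}r(t)$ by (3), and for $a\in\operatorname{supp}j\gamma(t)$ by subordination. Lemma 1 gives $j\gamma\simeq r\simeq\mathrm{id}$, and $\gamma$ is a homotopy equivalence.

Virk's description of Rips complexes as nerves follows at once.

**Corollary** ([V, Theorems 3.9 and 4.4]). *Let $X$ be a metric space and $\varepsilon>0$. Let $\mathcal U$ be a cover such that a finite nonempty subset of $X$ lies in a member of $\mathcal U$ exactly when its diameter is less than $\varepsilon$. Then $\operatorname{Rips}(X,\varepsilon)\simeq N(\mathcal U)$. If $\mathcal U$ is good and numerable, then $\operatorname{Rips}(X,\varepsilon)\simeq X$. The same holds for the closed Rips complex, with "at most $\varepsilon$".*

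*Proof.* The hypothesis says that the Rips complex equals $V(\mathcal U)$. Use $\gamma_{\mathcal U}$ and $\gamma_{\mathcal U}i_{\mathcal U}$. ∎
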